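\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\D}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\h}{\mathfrak h}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\title{Royden's theorem for Kleinian singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for a Kleinian singularity of type D or E, every biholomorphism of the space of stability conditions modulo $\C$ is induced by an autoequivalence. Consequently the complex manifold of stability conditions determines the singularity. The main tool is a numerical invariant of boundary divisors in the wonderful compactification which survives passage to finite covers.
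\end{abstract}

\maketitle

\section{{\bf Introduction}}

One purpose of Bridgeland's space of stability conditions \cite{Br1} is to play for a triangulated category the part that Teichm\"uller space plays for a surface, with autoequivalences in place of mapping classes. Two facts make Teichm\"uller space effective in this role. It is contractible, and by Royden's theorem \cite{Ro,EK} its group of biholomorphisms is the mapping class group, apart from a few exceptions in low dimension. So the complex manifold alone remembers the group.

The basic test case is the $2$-Calabi--Yau category $\D_\Gamma$ of a Kleinian singularity with Dynkin diagram $\Gamma$. Bridgeland \cite{Br2} proved that a component $\Stab_0(\D_\Gamma)$ covers the regular orbit space $\h^{reg}/W$. Brav and Thomas \cite{BT} proved that the braid group acts faithfully on $\D_\Gamma$, so that this cover is universal, and hence contractible by Deligne's theorem \cite{De}. There are no other components \cite{BDL}. The topological half of the analogy has since been taken much further; see \cite{QW} and the recent announcements \cite{OAI,FLL}.

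Our goal is the holomorphic half. We show that in types D and E {\it every biholomorphism of $\Stab_0(\D_\Gamma)/\C$ comes from an autoequivalence} (Theorems \ref{main} and \ref{stab}). In type A this fails: the quotient is the Teichm\"uller space of a punctured sphere, and it has extra symmetries which move a distinguished puncture. In type $D_4$ the quotient is the Teichm\"uller space of a torus with three punctures, and we recover a case of Royden's theorem. In all other types it is not a Teichm\"uller space (Corollary \ref{teich}), and to our knowledge its automorphism group had not been determined.

Royden's proof rests on an explicit formula for the Kobayashi metric, which is not available here. We first show that the automorphism group is discrete, adapting a strategy of Farb--Weinberger \cite{FW} and Avramidi \cite{Av}. An automorphism then gives a finite unramified correspondence, which we study on log canonical compactifications. The use of these compactifications follows Hacking--Keel--Tevelev \cite{HKT}, and the idea of recognizing symmetries at infinity goes back to Ivanov \cite{Iv}. The new ingredient is a ratio of intersection numbers, the {\it slope}, which singles out the reflection hyperplanes among the boundary divisors of any finite cover. For related results on commensurability of braid groups, see \cite{CP,So}.

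The result is limited to the categories studied in \cite{BT}. We do not treat their affine analogues or K3 surfaces, and we do not compute the Kobayashi metric.

Section 2 collects the facts we need about reflection arrangements. Section 3 introduces slopes and proves the main theorem. Section 4 draws the consequences for stability conditions.

\section{{\bf Background on reflection arrangements}}

Let $\Gamma$ be a Dynkin diagram of type ADE with $n\geq 3$ nodes, with Weyl group $W$ and braid group $B$. We regard its roots $\Phi$ as linear forms on the Cartan algebra $\h$.

\medskip
\noindent{\bf Arrangement complements and braid groups}
\medskip

A {\it mirror} is the hyperplane in $\PP(\h)$ defined by a root. The complement $M=M_\Gamma$ of the mirrors is a smooth affine variety of dimension $d=n-1$. Let $U=U_\Gamma$ be its universal cover and $\pi$ the group of deck transformations.

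Since $\h^{reg}\cong\C^*\times M$, the group $\pi$ is the pure braid group modulo the full twist, and has finite index in $B/Z(B)$. The manifold $U$ is contractible \cite{De}. Hence $\pi$ is torsion-free, and $H_d(\pi;\Q)=H_d(M;\Q)$, which is non-zero \cite{OT}.

Calvez and Wiest \cite{CW} proved that $B/Z(B)$ is acylindrically hyperbolic. This property passes to subgroups of finite index and to infinite normal subgroups, and it fails for solvable groups and for products of two infinite groups \cite{Os}. We use only the following consequence.

\begin{lemma}\label{acyl}
Every solvable normal subgroup of $\pi$ is trivial. A subgroup of $\pi$ which is normal or of finite index is not a direct product of two infinite groups.
\end{lemma}

\begin{definition}
The group $\Aut(\Phi)=W\rtimes\Aut(\Gamma)$ acts on $M$. We write $G_\Gamma$ for the group of all lifts of its elements to $U$.
\end{definition}

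\begin{lemma}\label{linear}
A projective transformation of $\PP(\h)$ which permutes the mirrors comes from $\Aut(\Phi)$.
\end{lemma}

\begin{proof}
These transformations form a finite group, because one which preserves the mirror of each simple root and of the highest root is the identity. Their lifts to $GL(\h)$ of determinant $\pm1$ form a finite group containing $W$, and so preserve a positive Hermitian form. A unitary reflection of order two is determined by its mirror, so every lift normalizes $W$. By Schur's lemma it can be rescaled to preserve the $W$-invariant bilinear form. It then sends each root to a multiple of a root with the same square length, that is, to a root.
\end{proof}

\medskip
\noindent{\bf The wonderful compactification}
\medskip

A {\it parabolic subsystem} is the intersection of $\Phi$ with a linear subspace. Let $X$ be the minimal wonderful compactification of $M$. It is obtained from $\PP(\h)$ by blowing up the zero loci of the irreducible parabolic subsystems, in order of increasing dimension. We use the following facts from De Concini--Procesi \cite{DP}.

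\begin{enumerate}
\item[(W1)] The boundary $D=X\setminus M$ has simple normal crossings. Its components $D_\Xi$ are indexed by the irreducible parabolic subsystems $\Xi\neq\Phi$. For roots $\alpha,\beta$ we have
\[
\operatorname{div}(\alpha/\beta)=\sum_{\Xi\ni\alpha}D_\Xi-\sum_{\Xi\ni\beta}D_\Xi .
\]
\item[(W2)] The intersection $D_\cS=\bigcap_{\Xi\in\cS}D_\Xi$ is non-empty exactly when $\cS$ is {\it nested}, meaning that any pairwise incomparable members of $\cS$ are the irreducible components of a parabolic subsystem. It is then connected.
\item[(W3)] For $\Psi\in\cS\cup\{\Phi\}$, let $\Psi^-$ be the union of the members of $\cS$ properly contained in $\Psi$. The roots in $\Psi\setminus\Psi^-$ define a hyperplane arrangement in the dual of $\C\Psi/\C\Psi^-$. Let $M(\Psi/\Psi^-)$ be its projectivized complement. The open stratum of $D_\cS$ is the product of the $M(\Psi/\Psi^-)$.
\item[(W4)] Near each point of $X$ there are coordinates which are ratios of roots and whose product is an equation for $D$.
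\end{enumerate}

We call $D_\Xi$ a {\it mirror divisor} if $\Xi$ has rank one. The group $W$ permutes the mirror divisors transitively. Inclusion makes $\cS\cup\{\Phi\}$ a tree with root $\Phi$, and the children of $\Psi$ are the components of $\Psi^-$.

The next lemma is an instance of the theory in \cite{HKT}. We include a direct proof.

\begin{lemma}\label{ample}
The divisor $K_X+D$ is ample.
\end{lemma}

\begin{proof}
By (W4), it is generated by wedge products of the global forms $d\log(\alpha/\beta)$. So it suffices to show that it has positive degree on each irreducible curve $C$. Let $Z=D_\cS$ be the smallest closed stratum containing $C$, possibly $X$ itself. By adjunction, $K_X+D$ restricts to the log canonical class of $Z$.

The curve $C$ has non-constant projection to some factor $M(\Psi/\Psi^-)$. Choose simple roots for $\Psi$ which include simple roots for $\Psi^-$. The remaining ones give homogeneous coordinates $x_0,\dots,x_r$ on this factor, and the highest root of $\Psi$ gives a form $x=\sum c_ix_i$ with all $c_i>0$. Put $\omega=\bigwedge_{i>0} d\log(x_i/x_0)$. Replacing $x_i$ by $x$ in this formula gives the logarithmic form $\pm(c_ix_i/x)\,\omega$. Multiply these by the forms analogous to $\omega$ on the other factors. We obtain log canonical sections on $Z$ with no zeros on the open stratum, whose ratios are not all constant on $C$. Hence the degree on $C$ is positive.
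\end{proof}

\medskip
\noindent{\bf Finite covers}
\medskip

Let $p:N\to M$ be a connected finite unramified cover. Let $Y$ be the normalization of $X$ in $N$, write again $p:Y\to X$ for the extension, and put $D_Y=Y\setminus N$.

Over a small polydisc in which $D=\{z_1\cdots z_r=0\}$, each connected component of $Y$ is the quotient of a Kummer cover $z_i=w_i^m$, $i\le r$, by a finite diagonal group. Thus $(Y,D_Y)$ is log canonical and $K_Y+D_Y=p^*(K_X+D)$. Moreover, a point $y\in Y$ lies on exactly one component of $D_Y$ over each component of $D$ through $p(y)$. In particular, distinct components over the same $D_\Xi$ are disjoint, and each is $\Q$-Cartier.

\begin{lemma}\label{canonical}
Let $p':N\to M_{\Gamma'}$ be another finite unramified holomorphic cover, for any ADE diagram $\Gamma'$, and let $Y'$ be the resulting compactification. Then the identity of $N$ extends to an isomorphism $Y\cong Y'$. In particular, every biholomorphism of $N$ extends to $Y$.
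\end{lemma}

\begin{proof}
Give $N$ the algebraic structure defined by $p$. If $\alpha,\beta$ are adjacent simple roots for $\Gamma'$, then $-\alpha/\beta$ omits $0,1,\infty$ on $M_{\Gamma'}$, and these ratios form a system of coordinates. A holomorphic map from a smooth quasi-projective variety to $\PP^1\setminus\{0,1,\infty\}$ is algebraic \cite{Bo}. So $p'$ is a finite \'etale morphism.

Since $(Y,D_Y)$ is log canonical, the section ring of $K_Y+D_Y$ is the ring of logarithmic pluricanonical forms of $N$, which depends only on the variety $N$. By Lemma \ref{ample}, $Y$ is the Proj of this ring, and so is $Y'$. For the last statement, take $p'$ to be the composite of $p$ with the biholomorphism.
\end{proof}

\section{{\bf Slopes and biholomorphisms}}

Write $\Aut(U)$ for the group of biholomorphisms of $U$. Our plan is to turn a biholomorphism into a correspondence, and then to show that a correspondence must respect the mirrors. These are the contents of the next two propositions.

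\begin{proposition}\label{finite}
The group $\pi$ has finite index in $\Aut(U)$.
\end{proposition}

\begin{proposition}\label{mirrors}
Let $\Gamma$ be of type D or E and $\Gamma'$ of type ADE. Let $p:N\to M_\Gamma$ and $p':N\to M_{\Gamma'}$ be connected finite unramified holomorphic covers, with common compactification $Y$. Then
\begin{enumerate}
\item[a)] $\Gamma'\cong\Gamma$;
\item[b)] a component of $D_Y$ lies over a mirror divisor under $p$ if and only if it does so under $p'$;
\item[c)] along such a component, $p$ and $p'$ have the same ramification index.
\end{enumerate}
\end{proposition}

We postpone both proofs and first deduce the main theorem.

\begin{theorem}\label{main}
Let $\Gamma$ be of type $D_n$ with $n\geq4$, or of type $E_6$, $E_7$ or $E_8$. Then $\Aut(U_\Gamma)=G_\Gamma$. If $U_\Gamma$ is biholomorphic to $U_{\Gamma'}$ for an ADE diagram $\Gamma'$, then $\Gamma'\cong\Gamma$.
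\end{theorem}

\begin{proof}
Let $f:U_\Gamma\to U_{\Gamma'}$ be a biholomorphism, and let $\pi'\subset\Aut(U_\Gamma)$ be the deck group of the composite $U_\Gamma\to M_{\Gamma'}$. By Proposition \ref{finite}, $\pi\cap\pi'$ contains a normal subgroup $\pi''$ of finite index in $\Aut(U_\Gamma)$. The manifold $N=U_\Gamma/\pi''$ is a Galois cover of $M_\Gamma$ and of $M_{\Gamma'}$, with groups $H=\pi/\pi''$ and $H'=\pi'/\pi''$. By Proposition \ref{mirrors} a), we may take $\Gamma'=\Gamma$. Both $H$ and $H'$ lie in the finite group $F=\Aut(U_\Gamma)/\pi''$, which acts faithfully on $Y$ by Lemma \ref{canonical}.

Let $\PP^\circ\subset\PP(\h)$ be the set of points lying on at most one mirror, regarded as an open subset of $X$. Its complement in $\PP(\h)$ has codimension two, so it is simply connected. By Proposition \ref{mirrors} b), its preimages under $p$ and $p'$ are the same smooth open set $Y^\circ\subset Y$.

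Let $E$ be a component of $D_Y$ over a mirror divisor, and let $I_E\subset F$ be its pointwise stabilizer. This group acts faithfully on the normal line at a general point of $E$, so it is cyclic. Its subgroups $H\cap I_E$ and $H'\cap I_E$ have the same order by Proposition \ref{mirrors} c). Therefore
\[
H\cap I_E=H'\cap I_E .
\]
As $E$ varies, the groups $H\cap I_E$ generate $H$. Indeed, the quotient of $Y^\circ$ by the subgroup they generate is a connected unramified cover of $\PP^\circ$. The same holds for $H'$, and so $H=H'$.

Thus $\pi=\pi'$, and $f$ descends to an automorphism of $M_\Gamma$ which extends to an algebraic automorphism of $Y^\circ/H=\PP^\circ$. Such an automorphism preserves $\mathcal O(1)$, whose space of sections over $\PP^\circ$ is $\h^*$, so it is a projective transformation. It permutes the mirrors, and Lemma \ref{linear} gives $f\in G_\Gamma$.
\end{proof}

The proof of Proposition \ref{mirrors} uses the following invariants. They depend only on the pair $(Y,D_Y)$, and the case $Y=X$ is allowed.

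\begin{definition}
A {\it boundary curve} is the closure of a connected component of the set of points lying on exactly $d-1$ components of $D_Y$. The {\it slope} of a component $E$ of $D_Y$ along a boundary curve $C\subset E$ is
\[
s(E,C)=\frac{-E\cdot C}{(K_Y+D_Y)\cdot C}.
\]
The {\it valence} of $C$ is the number of components $E\supset C$ with $s(E,C)\neq0$.
\end{definition}

\begin{lemma}\label{scale}
Let $E$ lie over $D_\Xi$ with ramification index $e$. The images of the boundary curves in $E$ are exactly the boundary curves in $D_\Xi$. If $\widetilde C\subset E$ has image $C$, then $\widetilde C$ and $C$ have the same valence, and
\[
s(E,\widetilde C)=s(D_\Xi,C)/e .
\]
\end{lemma}

\begin{proof}
The first statement follows from the local description of $Y$ and the surjectivity of $E\to D_\Xi$. Let $\delta$ be the degree of $\widetilde C\to C$. The other components of $p^*D_\Xi$ do not meet $E$, so $e\,E\cdot\widetilde C=\delta\,D_\Xi\cdot C$. Also $(K_Y+D_Y)\cdot\widetilde C=\delta\,(K_X+D)\cdot C$. This gives the formula. Applying it to each component containing $\widetilde C$ gives the equality of valences.
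\end{proof}

We now compute slopes on $X$. A boundary curve is $C=D_\cS$ for a nested set with $n-2$ members. The $n-1$ positive integers $\rk\Psi-\rk\Psi^-$, for $\Psi\in\cS\cup\{\Phi\}$, add up to $n$. So exactly one of them equals $2$, and we call the corresponding pair $(\Psi,\Psi^-)$ the {\it type} of $C$. Every pair consisting of an irreducible parabolic subsystem and a parabolic subsystem of corank two in it is the type of some boundary curve.

Let $\Theta_1,\dots,\Theta_k$ be the parabolic subsystems strictly between $\Psi^-$ and $\Psi$. By (W3), the open stratum of $C$ is a projective line with $k$ points removed. Each $\Theta_i$ has a unique irreducible component $\Theta_i^\circ$ not contained in $\Psi^-$. The boundary divisors which meet $C$ without containing it are the $D_{\Theta^\circ_i}$, one at each of the $k$ points. For a component $\Xi$ of $\Psi^-$, let $\mu(\Xi)$ be the number of $i$ with $\Xi\subset\Theta_i^\circ$. Equivalently, it is the number of $\Theta_i$ containing a root outside $\Xi$ which is not orthogonal to $\Xi$.

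\begin{lemma}\label{formula}
For $\Xi\in\cS$ we have
\[
s(D_\Xi,C)=
\begin{cases}
1/(k-2)&\text{if }\Xi=\Psi,\\
(\mu(\Xi)-1)/(k-2)&\text{if $\Xi$ is a component of }\Psi^-,\\
0&\text{otherwise.}
\end{cases}
\]
In the first two cases the slope is positive.
\end{lemma}

\begin{proof}
Adjunction gives $(K_X+D)\cdot C=k-2$, which is positive by Lemma \ref{ample}. For each $\Xi\in\cS\cup\{\Phi\}$ choose a root $\alpha_\Xi\in\Xi\setminus\Xi^-$, and let $b(\Xi)$ be the number of $i$ with $\alpha_\Xi\in\Theta^\circ_i$. The members of $\cS$ containing $\alpha_\Xi$ are those containing $\Xi$. Hence by (W1) the number
\[
b(\Xi)+\sum_{\Xi'\in\cS,\ \Xi'\supseteq\Xi}D_{\Xi'}\cdot C
\]
does not depend on $\Xi$. Comparing $\Xi\in\cS$ with its parent $\Xi^+$ gives $-D_\Xi\cdot C=b(\Xi)-b(\Xi^+)$.

If $\Xi\not\subset\Psi$, then $\alpha_\Xi\notin\Psi$, so $b(\Xi)=0$. The root $\alpha_\Psi$ lies in exactly one $\Theta_i$, so $b(\Psi)=1$. If $\Xi$ is contained in the component $\Xi_0$ of $\Psi^-$, then $b(\Xi)=\mu(\Xi_0)$. The formula follows.

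It remains to see that $\mu(\Xi)\geq2$. Fix $\alpha\in\Xi$. The roots of $\Psi$ not orthogonal to $\alpha$ span a subspace stable under every reflection of $\Psi$, and therefore span $\C\Psi$. Each of them lies in $\Xi$ or in one of the $\Theta_i$ counted by $\mu(\Xi)$. If $\mu(\Xi)\le1$, they would all lie in a proper subspace.
\end{proof}

\begin{example}\label{typeA}
Let $\Psi$ be of type A. Then $\Psi^-$ corresponds to a partition into three blocks, and each $\Theta_i$ merges two of them. So $k=3$, every component has $\mu=2$, and all non-zero slopes along $C$ equal $1$.
\end{example}

\begin{example}\label{typeD}
Let $\Psi=D_m$ with $m\geq4$. Then $\Psi^-=A_{a-1}\times A_{b-1}\times D_c$, where $a+b+c=m$, $a\geq b\geq1$ and $c\neq1$. On the zero locus of $\Psi^-$, there are $a$ coordinates equal to $\pm x$, $b$ equal to $\pm y$, and $c$ equal to zero. The $\Theta_i$ correspond to the lines $x=\pm y$, the line $x=0$, and, unless $(b,c)=(1,0)$, the line $y=0$. So $k=4$, except when $(b,c)=(1,0)$. In that case $k=3$, and $\Psi^-=A_{m-2}$ is irreducible of rank at least two.

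A component of rank one coming from a block of size two has $\mu=2$ if $c=0$ and $\mu=3$ if $c\geq2$. A component of the factor $D_2=A_1\times A_1$ has $\mu=2$. Thus the non-zero slopes of mirror divisors along these curves are $1/2$ or $1$. The value $1/2$ occurs for $m=4$.
\end{example}

\begin{example}\label{typeE}
Let $\Psi$ be $E_6$ or $E_7$, with Bourbaki's numbering, so that node $2$ is attached only to the branch node $4$. Let $\Psi^-$ be obtained by deleting node $4$ and a node $j\neq 2$. Then $\Xi=\{\pm\alpha_2\}$ is a component of $\Psi^-$. A root $\gamma=\sum c_i\alpha_i$ outside $\Xi$ has $(\gamma,\alpha_2)=2c_2-c_4\in\{0,\pm1\}$, so it fails to be orthogonal to $\Xi$ exactly when $c_4$ is odd. The $\Theta_i$ correspond to the lines spanned by the non-zero pairs $(c_4,c_j)$.

For $E_6$ and $j=5$, the pairs given by positive roots are
\[
(1,0),\ (0,1),\ (1,1),\ (2,1),\ (2,2),\ (3,2).
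\]
So $k=5$ and $\mu(\Xi)=3$, and the slope is $2/3$. For $E_7$ and $j=6$, they are
\[
(1,0),\ (2,0),\ (0,1),\ (1,1),\ (2,1),\ (3,1),\ (2,2),\ (3,2),\ (4,2).
\]
So $k=6$ and $\mu(\Xi)=4$, and the slope is $3/4$.

Finally, $k\le 11$ for {\it any} $\Psi^-$ of corank two in $E_6$ or $E_7$. Indeed, the two largest coefficients of the highest root are at most $4$ and $3$, and there are $11$ primitive integer vectors in $[0,4]\times[0,3]$.
\end{example}

\begin{lemma}\label{extreme}
In the situation of Proposition \ref{mirrors}, suppose that $E$ lies over a mirror divisor under $p$ and over $D_\Xi$ under $p'$. Then $\Xi$ has rank $1$ or $n-1$.
\end{lemma}

\begin{proof}
Both diagrams have $n=\dim N+1$ nodes. Choose a point $y\in E$ lying on $d$ boundary components $E_1,\dots,E_d$. Let $C_j$ be the boundary curve through $y$ contained in all $E_i$ with $i\neq j$. Form a graph with vertices $E_1,\dots,E_d$ by joining $E_i$ to $E_j$ when $s(E_i,C_j)\neq0$. By Lemma \ref{scale}, this graph can be computed downstairs, using either $p$ or $p'$.

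The image of $y$ corresponds to a maximal nested set $\cS$. Identify each member of $\cS$ with the edge to its parent in the tree $\cS\cup\{\Phi\}$. Removing a member $\Xi_j$ gives a boundary curve of type $(\Psi,\Psi^-)$, where $\Psi$ is the parent of $\Xi_j$ and the components of $\Psi^-$ are the children and siblings of $\Xi_j$. By Lemma \ref{formula}, two members are therefore joined in our graph exactly when their edges in the tree share an endpoint.

It follows that deleting a member disconnects the graph exactly when both ends of its edge meet other edges. This happens exactly when its rank lies between $2$ and $n-2$. Using $p$, we see that deleting $E$ does not disconnect the graph. Using $p'$, we obtain the lemma.
\end{proof}

We can now prove the two propositions.

\begin{proof}[Proof of Proposition \ref{mirrors}]
By Examples \ref{typeA}--\ref{typeE} and the transitivity of $W$ on mirrors, the set of non-zero slopes of a mirror divisor
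\begin{itemize}
\item equals $\{1,\frac12\}$ in type D;
\item contains $\{1,\frac23,\frac12\}$ in type $E_6$;
\item contains $\{1,\frac34,\frac23,\frac12\}$ in types $E_7$ and $E_8$.
\end{itemize}

Let $E$ lie over a mirror divisor under $p$ and over $D_\Xi$ under $p'$, with ramification indices $e$ and $e'$. Put $t=e/e'$. By Lemma \ref{scale}, the pairs (slope, valence) which occur on the mirror divisor are obtained from those which occur on $D_\Xi$ by multiplying the slope by $t$. In particular $D_\Xi$ has at least two non-zero slopes, so $\Gamma'$ is not of type A.

We claim that $\Xi$ has rank one. If not, it has rank $n-1$ by Lemma \ref{extreme}. It then cannot be a component of any $\Psi^-$ of corank two. So the non-zero slopes of $D_\Xi$ are the numbers $1/(k-2)$ attached to the curves with $\Psi=\Xi$. In particular $\Xi$ is not of type A. There are two cases.

\medskip
\noindent{\bf Case 1} Suppose that $\Gamma$ is of type E. If $n=6$, then $\Xi=D_5$, so $D_\Xi$ has at most two non-zero slopes. The mirror divisor has at least three, a contradiction.

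If $n$ is $7$ or $8$, then $\Xi$ is of type D, $E_6$ or $E_7$, so $k-2\le9$ for all the curves in question. Hence $t/s$ is a positive integer at most $9$ for each $s\in\{1,\frac34,\frac23,\frac12\}$. The first three values force $t$ to be a multiple of $6$. The last then gives $12\le 2t\le9$, a contradiction.

This proves the claim in Case 1. It follows that a mirror divisor for $\Gamma'$ has at least three non-zero slopes, so $\Gamma'$ is of type E and $\Gamma'\cong\Gamma$.

\medskip
\noindent{\bf Case 2} Suppose that $\Gamma=D_n$. By Case 1 with $p$ and $p'$ exchanged, $\Gamma'$ is not of type E. So $\Gamma'=D_n$, and we must exclude $\Xi=D_{n-1}$ with $n\geq5$.

By Example \ref{typeD}, the largest slope of $D_\Xi$ occurs only when $k=3$. Then $\Psi^-$ is irreducible and the curve has valence $2$. On the other hand, the largest slope of the mirror divisor occurs along a curve of type $(A_4,A_1\times A_1)$, which has valence $3$. This contradiction proves the claim in Case 2.

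\medskip
We have proved a) and one implication in b). The other follows by symmetry. Finally, the finite set of non-zero slopes of a mirror divisor is now stable under multiplication by $t$. Hence $t=1$, which is c).
\end{proof}

\begin{proof}[Proof of Proposition \ref{finite}]
Since $K_X+D$ is ample, $M$ carries a complete K\"ahler--Einstein metric of Ricci curvature $-1$ and finite volume \cite{Ko}. A complex manifold has at most one complete K\"ahler--Einstein metric of Ricci curvature $-1$ \cite{CY}, so the lift to $U$ is invariant under $G=\Aut(U)$. Thus $G$ is a closed subgroup of the isometry group. It is a Lie group acting properly, and $\pi$ is a lattice in it. It suffices to show that the identity component $G^0$ is trivial.

\medskip
\noindent{\bf Step 1} We show that every compact connected normal subgroup $K$ of $G$ is trivial.

Suppose not, and let $T\neq1$ be a maximal torus of $K$. Let $L$ be the normalizer of $T$ in $\pi K$. Since $\pi$ is torsion-free, $\pi K/K\cong\pi$. Since maximal tori are conjugate, $\pi K=LK$. So $L/T$ is a discrete group which maps onto $\pi$ with finite kernel.

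The fixed set $U^T$ is a closed complex submanifold of dimension less than $d$. As $U$ is contractible, Smith theory shows that $U^T$ is non-empty and $\Q$-acyclic \cite{Bre}. The group $L/T$ acts properly on it. Therefore
\[
H_d(U^T/L;\Q)\cong H_d(L/T;\Q)\cong H_d(\pi;\Q)\neq0 .
\]

Now lift a smooth strictly plurisubharmonic exhaustion of the affine variety $M$ to a function $\psi$ on $U$, and let $\bar\psi$ be its average over $K$. This function is strictly plurisubharmonic and invariant under $\pi K$. If $\bar\psi(x)\le c$, then $\psi\le c$ somewhere on the orbit $Kx$. So each sublevel set of $\bar\psi$ is compact modulo $\pi K$, and hence modulo $L$. Thus $\bar\psi$ induces a strictly plurisubharmonic exhaustion of the complex space $U^T/L$. By Narasimhan's theorems \cite{Na1,Na2}, this space is Stein and its homology vanishes above its complex dimension. This contradicts the display.

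\medskip
\noindent{\bf Step 2} We show that $G^0$ is semisimple without compact factors.

As $G^0$ is open in $G$, the normal subgroup $\Lambda=\pi\cap G^0$ of $\pi$ is a lattice in $G^0$. Let $R$ be the solvable radical of $G^0$, and let $A$ be the identity component of the closure of $\Lambda R$. By Auslander's theorem \cite[Theorem 8.24]{Ra}, $A$ is solvable. It is normalized by $\pi$, so $\Lambda\cap A$ is trivial by Lemma \ref{acyl}. But $\Lambda$ is a lattice in the closure of $\Lambda R$, in which $A$ is open, so $\Lambda\cap A$ is a lattice in $A$. Hence $A$ is compact, and so is $R\subset A$. Now Step 1 applies to $R$ and to the product of the compact simple factors of $G^0$.

\medskip
\noindent{\bf Step 3} Suppose that $G^0\neq1$, and let $S$ be its adjoint group.

The centre of $\Lambda$ is trivial by Lemma \ref{acyl}, so $\Lambda$ embeds in $S$. By the Borel density theorem, its image is a lattice and has finite index in its normalizer in $\Aut(S)$ \cite[Chapter V]{Ra}. The kernel $J$ of the conjugation map $\pi\to\Aut(S)$ meets $\Lambda$ trivially, so $J\times\Lambda$ is a normal subgroup of $\pi$. By Lemma \ref{acyl}, $J$ is finite, hence trivial. Therefore $\Lambda$ has finite index in $\pi$.

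By Lemma \ref{acyl} again, the lattice $\Lambda$ is irreducible. It has infinite abelianization because $\pi$ does. By Margulis's normal subgroup theorem \cite{Ma}, $S$ has real rank one. In a lattice of rank one, the centralizer of an element of infinite order is virtually nilpotent. But if $\sigma_1,\sigma_2$ are adjacent generators of $B$, then $(\sigma_1\sigma_2)^3$ has infinite order in $\pi$, since $n\geq3$, and it centralizes the free group generated by $\sigma_1^2$ and $\sigma_2^2$. This contradiction completes the proof.
\end{proof}

\section{{\bf Application to spaces of stability conditions}}

Consider the minimal resolution of the Kleinian singularity of type $\Gamma$. Let $\D_\Gamma$ be the thick subcategory of its derived category generated by the sheaves $\mathcal O_{C}(-1)$, where $C$ runs over the exceptional curves. By \cite{Br2,BT}, the central charge identifies $\Stab_0(\D_\Gamma)$ with the universal cover of $\h^{reg}$, and the action of $\C$ covers scalar multiplication. Since $\h^{reg}\cong\C^*\times M_\Gamma$, we have
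\[
\Stab_0(\D_\Gamma)\cong\C\times U_\Gamma,\qquad \Stab_0(\D_\Gamma)/\C\cong U_\Gamma .
\]
Bridgeland \cite{Br2} also shows that the autoequivalences preserving this component act on it through the group generated by the spherical twists and $\Aut(\Gamma)$, which by \cite{BT} is $B\rtimes\Aut(\Gamma)$. The image of this group in $\Aut(U_\Gamma)$ is $G_\Gamma$.

\begin{theorem}\label{stab}
Let $\Gamma$ and $\Gamma'$ be ADE diagrams.
\begin{enumerate}
\item[a)] If $\Stab_0(\D_\Gamma)$ and $\Stab_0(\D_{\Gamma'})$ are biholomorphic, then $\Gamma\cong\Gamma'$.
\item[b)] If $\Gamma$ is of type D or E, every biholomorphism of $\Stab_0(\D_\Gamma)/\C$ is induced by an autoequivalence of $\D_\Gamma$.
\item[c)] In these types, every biholomorphism of $\Stab_0(\D_\Gamma)\cong\C\times U_\Gamma$ is the composite of an autoequivalence with a map $(z,u)\mapsto(a(u)z+b(u),u)$, where $a$ and $b$ are holomorphic and $a$ has no zeros.
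\end{enumerate}
\end{theorem}

\begin{proof}
Part b) restates Theorem \ref{main}. By Picard's theorem, applied to the coordinates in the proof of Lemma \ref{canonical}, every holomorphic map $\C\to U_\Gamma$ is constant. So a biholomorphism between spaces of stability conditions takes $\C$-orbits to $\C$-orbits and descends to the quotients. Together with b), this gives c). It also gives a), by Theorem \ref{main} if one of the diagrams is of type D or E, and by comparing dimensions if both are of type A.
\end{proof}

\begin{remark}\label{remarkA}
For $\Gamma=A_n$, the variety $M_\Gamma$ is the moduli space $M_{0,n+2}$, and $U_\Gamma$ is the Teichm\"uller space $T_{0,n+2}$. For $n\geq3$, Royden's theorem identifies $\Aut(U_\Gamma)$ with the full mapping class group. In it, $G_\Gamma$ is the stabilizer of one puncture and has index $n+2$. So the hypothesis on the type in b) is needed.
\end{remark}

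\begin{corollary}\label{teich}
If $\Gamma$ is of type $D_n$ with $n\geq5$, or of type E, then $\Stab_0(\D_\Gamma)/\C$ is not biholomorphic to any Teichm\"uller space $T_{g,r}$.
\end{corollary}

\begin{proof}
Suppose that it is. Then $3g-3+r=d\geq4$, so by Theorem \ref{main} and \cite{Ro,EK}, the group $G_\Gamma$ is the mapping class group of genus $g$ with $r$ punctures. Its virtual cohomological dimension is $d$, because $M$ is affine and $H_d(M;\Q)\neq0$. Harer's formula \cite{Ha} then forces $g\le1$. The case $g=0$ is excluded by Theorem \ref{main} and Remark \ref{remarkA}.

If $g=1$, the pure mapping class group has abelianization $\Z/12$ \cite{Kor}, so the abelianization of $G_\Gamma$ is killed by $24$. Consider the surjection $B\rtimes\Aut(\Gamma)\to\Z$ given by the winding number of $\prod_{\alpha\in\Phi}\alpha$. An element acting trivially on $U_\Gamma$ rotates central charges through a whole number of half turns, so its winding number is a multiple of $|\Phi|/2$. Hence $G_\Gamma$ maps onto a cyclic group of order $|\Phi|/2$. This order is $n(n-1)$, $36$, $63$ or $120$, and it does not divide $24$.
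\end{proof}

\begin{remark}
We do not know whether $U_\Gamma$ is biholomorphic to a bounded domain in type E, which would be the analogue of the Bers embedding. It is also natural to ask for the automorphism groups of the spaces attached to the affine categories of \cite{Br2} and to K3 surfaces. Their natural compactifications have further boundary strata, and one would need to distinguish the mirrors from those as well.
\end{remark}

\end{document}
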